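\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\eO}{\mathcal O}
\newcommand{\W}{\mathcal W}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sz}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Wavelet transforms in 3D: a short proof]{A short proof of the classification of continuous wavelet transforms in dimension three}
\author{Claude}
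\date{Autonomous unpublished manuscript}


\begin{abstract}
Currey, F\"uhr and Oussa classified the identity components of the irreducibly admissible subgroups of $\GL(3,\R)$. They also showed that these groups have compactly supported admissible vectors and, outside one family, compactly supported atoms. We give a short proof of their theorem, with a corrected list of groups. The classification follows from a normal form for the nilpotent elements of the Lie algebra, and the wavelets come from one relatively invariant polynomial. This polynomial yields compactly supported admissible vectors in every dimension. We also show that the exception in the statement about atoms is necessary.
\end{abstract}

\maketitle

\section{Introduction}

A continuous wavelet transform on $\R^d$ is specified by a closed group $H<\GL(d,\R)$ of dilations. Together with the translations, $H$ generates the group $G=\R^d\rtimes H$, which has the unitary representation
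\[
\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x)),\qquad f\in L^2(\R^d).
\]
The {\bf wavelet transform} with window $\psi\in L^2(\R^d)$ is $\W_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle$. Write $dh$ for left Haar measure on $H$, so that $|\det h|^{-1}dx\,dh$ is left Haar measure on $G$. The window is {\bf admissible} when $\W_\psi:L^2(\R^d)\to L^2(G)$ is a nonzero multiple of an isometry. The group $H$ is {\bf irreducibly admissible} when $\pi$ is irreducible and has an admissible vector.

This class contains the diagonal, similitude and shearlet groups, and it can be described by the action of $H$ on frequencies \cite{BT,Fu96,Fu10}. The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG} applies to all its members \cite{Fu15}. That theory builds discrete frames from windows called atoms, and one would like the atoms to have compact support \cite{Fu16,FR}. For $d=3$, Currey, F\"uhr and Oussa \cite{CFO} listed the possible identity components $H_0$ up to conjugacy, and then went through the list to obtain compactly supported admissible vectors and atoms. The present paper gives a simpler proof of their theorem.

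\section{Aims and main result}

We prove all three parts of \cite[Theorem 2.1]{CFO}. The list printed there has some misprints, repetitions and omissions, so part (a) has to be stated in corrected form. Remark \ref{rem:compare} compares the two lists entry by entry. The terms used in part (c) are defined in Section \ref{sec:atoms}. We put $J=\left[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right]$, and within each group the variables $r,s,t,u$ range over $\R$.

\begin{theorem}\label{thm:main}
Let $H<\GL(3,\R)$ be irreducibly admissible, with identity component $H_0$.
\begin{enumerate}
\item[(a)] $H_0$ is conjugate to exactly one of the following groups.

\smallskip
\noindent{\bf The groups of dimension three.}
\begin{enumerate}
\item[(I)] $\{\diag(e^s,e^r,e^t)\}$.
\smallskip
\item[(II)] $\{\diag(e^s,e^re^{tJ})\}$.
\smallskip
\item[(III)] $\left\{\begin{bmatrix}e^s&(t,u)\\0&e^{sA}\end{bmatrix}\right\}$, one group for each similarity class of $A\in\R^{2\times2}$.
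\smallskip
\item[(IV)] $\left\{e^s\diag(1,e^{\mu s},e^{2\mu s})\begin{bmatrix}1&t&u\\0&1&t+\varepsilon s\\0&0&1\end{bmatrix}\right\}$, where either $\mu\in\R$ and $\varepsilon=0$, or $\mu=0$ and $\varepsilon=1$.
\smallskip
\item[(V)] $\left\{\begin{bmatrix}e^s&0&t\\0&e^r&0\\0&0&e^{\alpha s+\beta r}\end{bmatrix}\right\}$, where $(\alpha,\beta)\in\R^2$.
\smallskip
\item[(VI)] $\left\{\begin{bmatrix}e^s&0&t\\0&e^r&(\alpha s+\beta r)e^r\\0&0&e^r\end{bmatrix}\right\}$, one group for each $[\alpha:\beta]\in\R\mathrm P^1$.
\smallskip
\item[(VII)] $\left\{\begin{bmatrix}e^s&re^s&t\\0&e^s&0\\0&0&e^{\alpha s+r}\end{bmatrix}\right\}$, where $\alpha\in\R$.
\end{enumerate}

\smallskip
\noindent{\bf The groups of dimension four.}
\begin{enumerate}
\item[(VIII)] $\left\{\begin{bmatrix}e^s&(t,u)\\0&e^{\gamma s}e^{rJ}\end{bmatrix}\right\}$, where $\gamma\in\R$.
\smallskip
\item[(IX)] $\{e^sR:R\in\mathrm{SO}(3)\}$.
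\end{enumerate}

\smallskip
\noindent Conversely, each of these groups is the identity component of an irreducibly admissible group.
\item[(b)] $H$ has admissible vectors in $C_c^\infty(\R^3)$.
\item[(c)] If $H_0$ is not conjugate to a group of type {\rm(VII)}, then for every polynomially bounded weight $v_0$ on $G$ there is an atom $\psi\in\mathcal B_{v_0}\cap C_c^\infty(\R^3)$.
\end{enumerate}
\end{theorem}

Part (a) is proved in Sections \ref{sec:list}, \ref{sec:three} and \ref{sec:four}, and parts (b) and (c) in Section \ref{sec:atoms}. Apart from textbook material, the proof quotes only the orbit criterion, Theorem \ref{thm:orbit}, which is also the starting point of \cite{CFO}. Three observations make it short.

First, if $\dim H=3$, the nilpotent matrices in the Lie algebra form an ideal with only four nonzero normal forms. Each of them forces $H$, and every relevant conjugation, to be triangular or block triangular. Completeness and irredundancy of the list then come from the same computation. If $\dim H=4$, the group contains a half-turn, and three commutators determine the Lie algebra. No Levi decomposition or representation theory of $\mathfrak{sl}_2$ is needed.

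Second, one determinant $Q$ both defines the complement of the open orbit and gives the density of Haar measure on that orbit. This proves (b) without the classification and in every dimension, a statement left open in \cite{CFO}.

Third, for a compactly supported window the support controls the translation variable. Hence (c) needs only a uniform bound on $\W_\psi\psi(\cdot,h)$, and the vanishing moment theorems of \cite{Fu16,FR} can be dispensed with.

Several ingredients come from earlier work. The dimension of the nilpotent ideal is one of the invariants used in \cite{CFO}. Building a dilation group from its unipotent part is the method of \cite{FR} for shearlet groups, and the abelian groups go back to \cite{Fu98}. For $\dim H=d$, our $Q$ is up to sign the square of a classical determinant from the theory of prehomogeneous vector spaces and linear free divisors \cite{SK,GMNS}. For reductive groups, relative invariants of degree $2d$ and their relation to reductive stabilizers belong to Sato's theory \cite{SK,Se}. Producing wavelets by powers of a differential operator is an idea from \cite{Fu15}. Our growth condition \eqref{eq:growth} is a variant of one in \cite{FR}, and the integral that we estimate with it is modelled on \cite{Fu16}. Finally, a three-dimensional linear Lie algebra with an open orbit in $\R^3$ gives rise to a left-symmetric algebra. The much longer classifications of these algebras \cite{Bai,AEM} are not used.

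\begin{remark}\label{rem:compare}
This comparison plays no role in the proof. It refers to the first arXiv version of \cite{CFO}; we have not compared with the journal version. Four formulas in that list do not in general define groups, and we repair them according to the Lie algebras in \cite[Section 4]{CFO}. In (2.a) the top left entry should be $e^s$, in (2.i) the $(2,3)$ entry should be $t_1/a$, and in (2.l) and (2.n) the term with $\ln a$ needs a factor $b$. The cases then correspond as follows, after exchanging the last two coordinates for (V) and (VII).
\begin{center}
\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{l|l|l}
Type&Parameter&Cases of \cite{CFO}, with the value of our parameter\\ \hline
I, II, IX&&(1.a), (1.b), (3.a), respectively\\
III&$A$&(1.e): $I_2$;\quad (2.a): $aI_2+bJ$;\quad (2.d): $\diag(1,1-\frac1\lambda)$;\\
&&(2.e): $\diag(1-\frac c\lambda,1-\frac1\lambda)$;\quad
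(2.f): $\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$;\quad
(2.h): $\frac1\lambda\left[\begin{smallmatrix}\lambda-1&\delta\\0&\lambda-1\end{smallmatrix}\right]$\\
IV&$(\mu,\varepsilon)$&(1.d): $(0,0)$;\quad (2.g): $(0,1)$;\quad (2.i): $(-\frac1\lambda,0)$\\
V&$(\alpha,\beta)$&(1.c): $(1,0)$;\ \ (2.j): $(\frac{\lambda}{\lambda+1},\frac{c}{\lambda+1})$;\ \ (2.k): $(1,-\frac1\lambda)$;\ \ (2.m): $(0,\frac1\lambda)$\\
VI&$[\alpha:\beta]$&(2.n): $[\delta_1:\delta_2-\delta_1]$\\
VII&$\alpha$&(2.l): $1+\nu_2/\nu_1$\\
VIII&$\gamma$&(2.b): $0$;\quad (2.c): $1/a$
\end{tabular}
\end{center}
Three further corrections are needed.
\begin{itemize}
\item The values $\lambda=0$ in (2.e) and $\lambda=-1$ in (2.j) must be removed. These groups preserve $\xi_1$ and $|\xi_1||\xi_3|^{-c}$ respectively, so they have no open dual orbit.
\item Some conjugacy classes are repeated. For instance, all groups in (2.f) are conjugate, and (2.l) depends only on $\nu_2/\nu_1$.
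\item The groups (V) with $(\alpha,\beta)=(0,0)$, or with $\alpha+\beta=1$ and $\alpha\beta\ne0$, are missing. Formula (2.j) produces them at parameter values excluded in \cite{CFO}.
\end{itemize}
Type (VII) is exactly the family (2.l), so the exception in part (c) is the same as in \cite{CFO}. Proposition \ref{prop:sharp} shows that it cannot be removed.
\end{remark}

\section{Preliminaries}

\subsection{The dual action}

Frequencies are row vectors, and $H$ acts on them by $\xi\mapsto\xi h$. We write $\h$ for the Lie algebra of $H$ and $E_{ij}$ for the matrix units. Two connected matrix groups are conjugate exactly when their Lie algebras are.

\begin{theorem}[\cite{Fu96,Fu10}]\label{thm:orbit}
A closed group $H<\GL(d,\R)$ is irreducibly admissible if and only if it has an open orbit $\eO=\xi_0H$ of full Lebesgue measure such that the stabilizer $K$ of $\xi_0$ is compact.
\end{theorem}

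Let $H$ be such a group. The orbit of $\xi$ is open exactly when its tangent space $\xi\h$ is all of $\R^d$, and every open orbit meets $\eO$. Hence
\begin{equation}\label{eq:open}
\eO=\{\xi:\xi\h=\R^d\}.
\end{equation}
The stabilizer of a point of $\eO$ is compact, so its Lie algebra is skew-symmetric for some inner product. Hence
\begin{equation}\label{eq:trace}
\xi\in\eO,\quad 0\ne X\in\h,\quad \xi X=0\qquad\Longrightarrow\qquad\tr X^2<0.
\end{equation}

\subsection{A relatively invariant polynomial}

Choose a basis $X_1,\dots,X_\ell$ of $\h$. Let $M(\xi)$ be the $\ell\times d$ matrix with rows $\xi X_i$, let $B=(\tr X_iX_j)_{i,j}$, and put
\[
Q(\xi)=\det\begin{bmatrix}B&M(\xi)\\M(\xi)^T&0\end{bmatrix},\qquad \chi(h)=\det h\cdot\det(\Ad h|_\h).
\]
The polynomial $Q$ is homogeneous of degree $2d$. If $\ell=d$, then $Q=\pm(\det M)^2$.

\begin{lemma}\label{lem:Q}
We have $\eO=\{Q\ne0\}$, and $Q(\xi h)=\chi(h)^2Q(\xi)$ for all $h\in H$.
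\end{lemma}

\begin{proof}
If $\xi\notin\eO$, the last $d$ columns of the block matrix are dependent by \eqref{eq:open}, so $Q(\xi)=0$. Now let $\xi\in\eO$, and let the row vector $(x,y)$ annihilate the block matrix, so that $xB+yM^T=0$ and $xM=0$. Then $X=\sum x_iX_i$ satisfies $\xi X=0$ and $\tr X^2=xBx^T=-y(xM)^T=0$. By \eqref{eq:trace} we get $x=0$, and then $y=0$ because $M$ has rank $d$. Thus $Q(\xi)\ne0$.

Write $hX_ih^{-1}=\sum_jP_{ij}X_j$. Then $PBP^T=B$ and $M(\xi h)=PM(\xi)h$. So replacing $\xi$ by $\xi h$ multiplies the block matrix by $\diag(P,h^T)$ on the left and by the transpose of this matrix on the right.
\end{proof}

\subsection{The groups on the list}\label{sec:list}

We begin with the converse statement in Theorem \ref{thm:main}(a). The sets (I), (II) and (IX) are clearly connected groups. Each of the others is the product of an abelian group ($t=u=0$) and a unipotent group ($r=s=0$) that it normalizes. In (I)--(VIII) the Lie algebra is obtained by linearizing at $r=s=t=u=0$. All the groups are closed: on a compact subset of $\GL(3,\R)$ the variables stay bounded, provided angles are taken in $[0,2\pi]$.

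For each group $H_0$ on the list, the following table gives a point $\xi_0$, its image under the general element $h\in H_0$, and a finite group $F$ normalizing $H_0$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c|c}
Type&$\xi_0$&$\xi_0h$&$F$&$\xi_0H_0F$\\ \hline
I&$(1,1,1)$&$(e^s,e^r,e^t)$&$\diag(\pm1,\pm1,\pm1)$&$\xi_1\xi_2\xi_3\ne0$\\
II&$(1,1,0)$&$(e^s,e^r\cos t,-e^r\sin t)$&$\pm I$&$\xi_1(\xi_2^2+\xi_3^2)\ne0$\\
III, VIII&$(1,0,0)$&$(e^s,t,u)$&$\pm I$&$\xi_1\ne0$\\
IV&$(1,0,0)$&$(e^s,te^s,ue^s)$&$\pm I$&$\xi_1\ne0$\\
V&$(1,1,0)$&$(e^s,e^r,t)$&$\diag(\pm1,\pm I_2)$&$\xi_1\xi_2\ne0$\\
VI&$(1,1,0)$&$(e^s,e^r,t+(\alpha s+\beta r)e^r)$&$\diag(\pm1,\pm I_2)$&$\xi_1\xi_2\ne0$\\
VII&$(1,0,0)$&$(e^s,re^s,t)$&$\pm I$&$\xi_1\ne0$\\
IX&$(1,0,0)$&$e^s\xi_0R$&$I$&$\xi\ne0$
\end{tabular}
\end{center}
The stabilizer of $\xi_0$ in $H_0F$ is trivial in (I)--(VII), and a circle in (VIII) and (IX). By Theorem \ref{thm:orbit}, the group $H_0F$ is irreducibly admissible. By \eqref{eq:open}, the last column describes $\eO$ for every irreducibly admissible group with identity component $H_0$.

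\section{Classifying the groups of dimension three}\label{sec:three}

Let $H<\GL(3,\R)$ be irreducibly admissible. In suitable coordinates, $K$ is orthogonal and $\xi_0=(1,0,0)$. Then $K\subset\diag(1,\mathrm O(2))$, so $\dim\h=3+\dim K$ is $3$ or $4$.

In this section $\dim\h=3$. Thus $X\mapsto\xi X$ is a bijection $\h\to\R^3$ for every $\xi\in\eO$.

\subsection{The nilpotent ideal}

If $\h=[\h,\h]$, then $\chi=1$ on $H_0$, and Lemma \ref{lem:Q} makes $Q$ a nonzero constant on an open set. This is impossible, since $Q(0)=0$. Hence $\dim[\h,\h]\le2$, and $\h$ is solvable. By Lie's theorem, $\h$ can be made triangular over $\C$, with real-linear forms $\lambda_1,\lambda_2,\lambda_3:\h\to\C$ on the diagonal. Their common kernel
\[
\n=\{X\in\h:X\text{ is nilpotent}\}
\]
is an ideal containing $[\h,\h]$. Put $N=E_{12}+E_{23}$.

\begin{lemma}\label{lem:n}
If $\n\ne0$, then $\n$ is conjugate to exactly one of
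\[
\n_1=\R E_{12}+\R E_{13},\qquad \n_2=\R N+\R E_{13},\qquad \n_3=\R N,\qquad \n_4=\R E_{13}.
\]
An invertible matrix normalizing $\n_1$ has first column $(*,0,0)^T$. One normalizing $\n_2$, $\n_3$ or $\n_4$ is upper triangular.
\end{lemma}

\begin{proof}
If $\dim\n=1$, the Jordan form gives $\n_3$ or $\n_4$. Otherwise, make $\n$ strictly upper triangular by Engel's theorem. Then $E_{13}\in\n$: if not, $\n$ would contain elements of $E_{12}+\R E_{13}$ and of $E_{23}+\R E_{13}$, whose commutator is $E_{13}$. Since $\xi E_{13}$ and $\xi E_{23}$ are always dependent, $E_{23}\notin\n$. So $\n=\R(E_{12}+cE_{23})+\R E_{13}$, and a diagonal conjugation makes $c$ equal to $0$ or $1$.

The four algebras are distinguished by their dimension and by whether they contain a matrix of rank two. A normalizing matrix preserves the sum of the column spaces of the elements of $\n_i$, and also their common kernel. For $\n_1$ the first of these is $\R e_1$. For the others they are $\R e_1$ and $\R e_1+\R e_2$, in some order.
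\end{proof}

We may therefore assume that $\n$ is $0$ or one of the $\n_i$. The last two assertions of the lemma apply to the elements of $H$, so the elements of $\h$ have the same shape. They also apply to any matrix conjugating $\h$ to another algebra with the same $\n$. On our list, $\n$ is $0$ for (I) and (II), $\n_1$ for (III), $\n_2$ for (IV), and $\n_4$ for (V)--(VII). So uniqueness can be checked for each $\n$ separately.

Regard the matrix entries $x_{ij}$ as linear forms on $\h$. If $\n\ne0$, the first coordinate of $\xi X$ is $\xi_1x_{11}$, so $x_{11}$ is not the zero form. In the triangular cases we use two formulas. For upper triangular $X$,
\begin{equation}\label{eq:XN}
[X,N]=(x_{11}-x_{22})E_{12}+(x_{22}-x_{33})E_{23}+(x_{12}-x_{23})E_{13}.
\end{equation}
Conjugation by an upper triangular $g$ keeps the diagonal of $X$ and has the effect
\begin{equation}\label{eq:conj}
x_{12}\mapsto ax_{12}+b(x_{22}-x_{11}),\qquad x_{23}\mapsto a'x_{23}+b'(x_{33}-x_{22}).
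\end{equation}
Here $(a,b)=(g_{11},g_{12})/g_{22}$ and $(a',b')=(g_{22},g_{23})/g_{33}$ can be prescribed freely, subject to $aa'\ne0$.

\subsection{The case $\n=0$}

Here $\h$ is abelian. If two of the $\lambda_i$ coincided, every $X\in\h$ would have a repeated eigenvalue, and so a real spectrum. Then $\n$ would be the common kernel of two real forms, contradicting $\n=0$. So some $X\in\h$ has three distinct eigenvalues. Its centralizer in $\mathfrak{gl}(3,\R)$ has dimension three and therefore equals $\h$. We obtain (I) if the eigenvalues are real and (II) otherwise. The spectra distinguish these two algebras.

\subsection{The case $\n=\n_1$}

Since $x_{11}\ne0$, we have $\h=\n_1+\R\diag(1,A)$ for a unique $A\in\R^{2\times2}$. A matrix normalizing $\n_1$ conjugates $A$ by its own lower right block, which can be any element of $\GL(2,\R)$. This gives (III), with $A$ determined exactly up to similarity.

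\subsection{The case $\n=\n_2$}

The form $s=x_{11}$ is a coordinate on the line $\h/\n$. By \eqref{eq:XN}, the diagonal of each $X\in\h$ is an arithmetic progression. So $\h$ consists of the upper triangular matrices with
\[
x_{22}=(1+\mu)s,\qquad x_{33}=(1+2\mu)s,\qquad x_{23}-x_{12}=\varepsilon s,
\]
for some constants $\mu,\varepsilon$. The conjugations preserving $\n_2$ are those with $a=a'$ in \eqref{eq:conj}. They fix $\mu$ and replace $\varepsilon$ by $a\varepsilon+(b'-b)\mu$. So $\h$ is conjugate to exactly one algebra of type (IV).

\subsection{The case $\n=\n_3$ does not occur}

By \eqref{eq:XN}, $\h$ lies in the span of $I$, $N$, $\diag(0,1,2)$ and $E_{13}$. As $E_{13}\notin\h$, it has a basis $I+c'E_{13}$, $N$, $\diag(0,1,2)+cE_{13}$. For this basis,
\[
\det M(\xi)=\xi_1q(\xi),\qquad q(\xi)=c\xi_1^2+2\xi_1\xi_3-\xi_2^2.
\]
Each $h\in H$ multiplies both $\xi_1$ and $Q=\pm\xi_1^2q^2$ by nonzero constants. Hence $q(\xi h)=\kappa q(\xi)$ for a real constant $\kappa$. Since $q$ is nondegenerate, taking discriminants gives $\kappa^3=(\det h)^2>0$. So $q$ has constant sign on the dense set $\eO$. But $q$ is indefinite, a contradiction.

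\subsection{The case $\n=\n_4$}

The $(1,2)$ entry of $[X,Y]$ vanishes for all $X,Y\in\h$, that is,
\[
x_{12}(y_{22}-y_{11})=y_{12}(x_{22}-x_{11}).
\]
So if the form $x_{22}-x_{11}$ is nonzero, then $x_{12}$ is a multiple of it and can be removed by \eqref{eq:conj}. The same argument applies to $x_{23}$. We may thus assume that
\[
x_{12}=0\ \text{ unless }\ x_{11}=x_{22},\qquad\qquad x_{23}=0\ \text{ unless }\ x_{22}=x_{33}.
\]
The dual of the plane $\h/\n$ is spanned by $x_{11},x_{22},x_{33}$, by the definition of $\n$. It is also spanned by $x_{11},x_{12},x_{22}$, because these determine the first two coordinates of $\xi X$.

Suppose that $x_{11}\ne x_{22}$. Then $x_{12}=0$, so $s=x_{11}$ and $r=x_{22}$ are coordinates on $\h/\n$. If $x_{23}=0$, we write $x_{33}=\alpha s+\beta r$ and obtain (V). Otherwise $x_{33}=r$ and $x_{23}=\alpha s+\beta r\ne0$. This is (VI), and $(\alpha,\beta)$ can be rescaled by \eqref{eq:conj}.

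Suppose that $x_{11}=x_{22}=s$. Then both $(s,x_{12})$ and $(s,x_{33})$ are coordinates on $\h/\n$. Hence $x_{23}=0$, and $x_{33}=\alpha s+\beta x_{12}$ with $\beta\ne0$. Rescaling $x_{12}$ makes $\beta=1$, and we obtain (VII).

For uniqueness, note that \eqref{eq:conj} keeps the diagonal forms, and only rescales $x_{i,i+1}$ when $x_{ii}=x_{i+1,i+1}$. So (VII) is recognized by $x_{11}=x_{22}$, and its parameter by $x_{33}-\alpha x_{11}\in\R x_{12}$. Type (VI) is recognized by $x_{22}=x_{33}$ and $x_{23}\ne0$, and its parameter by the line $\R x_{23}$. In (V), the parameters are fixed by $x_{33}=\alpha x_{11}+\beta x_{22}$.

This proves Theorem \ref{thm:main}(a) when $\dim H=3$.

\section{The four-dimensional case}\label{sec:four}

Let $\dim\h=4$, and use the coordinates from the beginning of Section \ref{sec:three}. Taking the first row maps $\h$ onto $\R^3$, with kernel $\R Z$, where $Z=\diag(0,J)$. Conjugation by $e^{\pi Z}=\diag(1,-I_2)\in H$ splits $\h$ into its block diagonal part $\h_+$ and its block off-diagonal part $\h_-$. Considering first rows, we find matrices $A,C\in\R^{2\times2}$ such that
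\[
\h_+=\R Z+\R D,\quad D=\diag(1,A),\qquad
\h_-=\left\{X_w=\begin{bmatrix}0&w^T\\Cw&0\end{bmatrix}:w\in\R^2\right\}.
\]

The first row of $[Z,D]$ vanishes, so $[J,A]\in\R J$. Since $\tr(J[J,A])=0$, it follows that $[J,A]=0$, that is, $A\in\R I_2+\R J$. Subtracting a multiple of $Z$ from $D$, we get $A=\gamma I_2$. If $C=0$, we have type (VIII). Its general element has eigenvalues $s$ and $\gamma s\pm ir$, so $\gamma$ is a conjugacy invariant.

Now let $C\ne0$. The commutator
\[
[D,X_w]=(1-\gamma)\begin{bmatrix}0&w^T\\-Cw&0\end{bmatrix}
\]
lies in $\h_-$ for all $w$, which forces $\gamma=1$ and $D=I$. Next, $[X_{e_1},X_{e_2}]=\diag(*,-CJ)$ is a traceless element of $\h_+$, hence a multiple of $Z$. So $C=cI_2$, and conjugation by $\diag(|c|^{1/2},I_2)$ makes $c=\pm1$.

If $c=1$, consider $\xi=(0,0,1)$. The third rows of $X_{e_2}$, $Z$ and $I$ are independent, so $\xi\in\eO$ by \eqref{eq:open}. But $\xi X_{e_1}=0$ and $\tr X_{e_1}^2=2$, contradicting \eqref{eq:trace}. Hence $c=-1$ and $\h=\R I+\mathfrak{so}(3)$. This is (IX), which has no invariant line and so is not conjugate to (VIII). The proof of Theorem \ref{thm:main}(a) is complete.

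\section{Compactly supported wavelets and atoms}\label{sec:atoms}

In the first two subsections, $H<\GL(d,\R)$ is irreducibly admissible and $d$ is arbitrary. With $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$, Parseval's identity gives
\begin{equation}\label{eq:W}
\W_\psi f(x,h)=|\det h|^{1/2}\int_{\R^d}\widehat f(\xi)\,\overline{\widehat\psi(\xi h)}\,e^{2\pi i\xi x}\,d\xi.
\end{equation}
Fix $0\ne\varphi\in C_c^\infty(\R^d)$. Our wavelets are the functions $\psi_m\in C_c^\infty(\R^d)$ defined by
\[
\widehat{\psi}_m=Q^m\widehat\varphi,\qquad m=1,2,\dots
\]

\subsection{Admissible vectors}

The function $\xi_0h\mapsto|\det h|$ is well defined on $\eO$, because $K$ is compact. Lebesgue measure divided by this function is an $H$-invariant Radon measure on $\eO\cong K\backslash H$. So is the image of the right Haar measure $|\det(\Ad h|_\h)|\,dh$ under $h\mapsto\xi_0h$. Invariant measures on a homogeneous space are proportional, and hence $d\xi$ is a constant multiple of the image of $|\chi(h)|\,dh$. This formula is known from \cite{Fu96}. By Lemma \ref{lem:Q}, it can be written as
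\begin{equation}\label{eq:haar}
\int_H\Phi(\xi_0h)\,dh=c_0\int_\eO\Phi(\xi)\,|Q(\xi)|^{-1/2}\,d\xi
\end{equation}
for all Borel functions $\Phi\ge0$, with a constant $c_0>0$.

\begin{theorem}\label{thm:adm}
Every $\psi_m$ is admissible. In particular, Theorem \ref{thm:main}(b) holds in every dimension.
\end{theorem}

\begin{proof}
By \eqref{eq:W} and Plancherel's theorem,
\[
\|\W_{\psi_m}f\|_2^2=\int_\eO|\widehat f(\xi)|^2\int_H|\widehat\psi_m(\xi h)|^2\,dh\,d\xi.
\]
By left invariance, the inner integral does not depend on $\xi\in\eO$. By \eqref{eq:haar} it equals $c_0\int|Q|^{2m-1/2}|\widehat\varphi|^2$, which is positive and finite.
\end{proof}

\subsection{A growth condition that yields atoms}

We write $\lesssim$ for inequalities up to a constant factor independent of the variables in $G$ and $\eO$, and $\|\cdot\|$ for the operator norm.

\begin{definition}
A {\bf weight} is a continuous submultiplicative function $v_0:G\to(0,\infty)$. It is {\bf polynomially bounded} if $v_0(x,h)\lesssim(1+|x|+\|h\|+\|h^{-1}\|)^k$ for some $k$. Fix a compact neighborhood $U$ of the identity in $G$. The set $\mathcal B_{v_0}$ of {\bf atoms} consists of the nonzero $\psi\in L^2(\R^d)$ with
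\[
\int_G\ \sup_{y\in U}|\W_\psi\psi(yz^{-1})|\ v_0(z)\,dz<\infty .
\]
\end{definition}

These are the definitions of \cite{CFO}, except that we allow more weights by including $\|h^{-1}\|$.

For an invertible matrix $g$, put $\sz g=\max(\|g\|,\|g^{-1}\|)\ge1$. This quantity is submultiplicative and invariant under inversion. Identifying $(x,h)\in G$ with $\left[\begin{smallmatrix}h&x\\0&1\end{smallmatrix}\right]$, we have
\begin{equation}\label{eq:size}
\max(|x|,\sz h)\le\sz{(x,h)}\le(1+|x|)\sz h.
\end{equation}
For $\xi\in\eO$, put $\rho(\xi)=1+|\xi|+\dist(\xi,\eO^c)^{-1}$.

\begin{proposition}\label{prop:atoms}
Suppose that for some $p>0$,
\begin{equation}\label{eq:growth}
\sz h\lesssim\rho(\xi_0h)^p\qquad(h\in H).
\end{equation}
If $v_0$ is a polynomially bounded weight, then $\psi_m\in\mathcal B_{v_0}$ for all large $m$.
\end{proposition}

\begin{proof}
Since $Q$ vanishes on $\eO^c$ and $\dist(\xi,\eO^c)\le|\xi|$, the mean value theorem gives $|Q(\xi)|\lesssim|\xi|^{2d-1}\dist(\xi,\eO^c)$. So $|Q|\rho$ is bounded by a polynomial, and $|\widehat\psi_m|\lesssim\rho^{-m}$ on $\eO$. For $\xi=\xi_0g\in\eO$ and $h\in H$, the hypothesis gives
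\[
\sz h\le\sz g\sz{gh}\lesssim\rho(\xi)^p\rho(\xi h)^p.
\]
Let $L>0$ and $m\ge p(2L+d)+d+1$, and write $W=\W_{\psi_m}\psi_m$. By \eqref{eq:W},
\[
|W(x,h)|\lesssim\sz h^{d}\int_\eO\rho(\xi)^{-m}\rho(\xi h)^{-m}\,d\xi
\lesssim\sz h^{-2L}\int_\eO\rho(\xi)^{-d-1}\,d\xi\lesssim\sz h^{-2L}.
\]
If $W(x,h)\ne0$, then $x\in\supp\varphi-h\supp\varphi$. In that case $|x|\lesssim\sz h$, and so $\sz{(x,h)}\lesssim\sz h^2$. Therefore $|W(z)|\lesssim\sz z^{-L}$ on $G$. Since $\sz z\le\sz y\sz{yz^{-1}}$, it follows that
\[
\sup_{y\in U}|W(yz^{-1})|\lesssim\sz z^{-L}.
\]

The exponent $L$ is arbitrary, and $v_0(z)\lesssim\sz z^k$ for some $k$. It therefore remains to show that some negative power of $\sz z$ is integrable on $G$. Apply \eqref{eq:haar} to $\Phi=(1+|\xi|)^{-d-1}|Q|^{1/2}$. This shows that $(1+|\xi_0h|)^{-d-1}|\chi(h)|$ is integrable on $H$. As $|\chi(h)|\ge\sz h^{-d-2\ell}$, the function $\sz h^{-j}$ is integrable on $H$ for $j=2d+2\ell+1$. By \eqref{eq:size} and $|\det h|^{-1}\le\sz h^d$, the function $\sz z^{-j-2d-1}$ is then integrable on $G$.
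\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c)}

We verify \eqref{eq:growth}. A linear change of coordinates alters $\sz\cdot$ and $\rho$ by bounded factors. So we may take $H_0$ from the list, not of type (VII), and $\xi_0$ from the table in Section \ref{sec:list}.

Let $h\in H_0$ and $\xi=\xi_0h$. Each of the numbers $e^s,e^r,e^t$ that occurs in the third column of the table is the distance from $\xi$ to a linear subspace contained in $\eO^c$. It therefore lies between $\rho(\xi)^{-1}$ and $\rho(\xi)$, and its exponent has modulus at most $\log\rho(\xi)$. Since (VII) is excluded, every other variable is an angle or one of the shears $t,u$. The same column shows that the shears have modulus $\lesssim\rho(\xi)^2$. They enter $h$ polynomially and do not affect $\det h$. So the entries of $h$ and $(\det h)^{-1}$ are bounded by a constant times a power of $\rho(\xi)$. By Cramer's rule, \eqref{eq:growth} holds on $H_0$.

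By the table, $\eO$ consists of finitely many $H_0$-orbits. As $H_0$ is normal in $H$, there is a finite set $S\subset H$ with $\eO=\xi_0H_0S$, and thus $H=KH_0S$. The set $\eO^c$ is $H$-invariant, so $\rho(\xi g)\le\sz g\rho(\xi)$ for $g\in H$. For $h=kh_0g\in KH_0S$ we conclude that
\[
\sz h\lesssim\sz{h_0}\lesssim\rho(\xi_0h_0)^p=\rho(\xi_0hg^{-1})^p\lesssim\rho(\xi_0h)^p.
\]
Proposition \ref{prop:atoms} now completes the proof of Theorem \ref{thm:main}. \qed

\subsection{The exceptional family}

The existence of compactly supported atoms for type (VII) was left undecided in \cite{CFO}. The following supplement shows that the conclusion of Theorem \ref{thm:main}(c) fails for these groups.

\begin{proposition}\label{prop:sharp}
Let $H$ be irreducibly admissible with $H_0$ of type {\rm(VII)}, and let $v_0(x,h)=1+\|h\|$. Then no element of $\mathcal B_{v_0}$ has compact support.
\end{proposition}

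\begin{proof}
Suppose that $\psi\in\mathcal B_{v_0}$ has compact support, and put $W=\W_\psi\psi$. Since $|W(z)|=|W(z^{-1})|$, we have $Wv_0\in L^1(G)$. Choose $\eta=\xi_0g\in\eO$ with $\widehat\psi(\eta)\ne0$. By \eqref{eq:W},
\[
|\det h|^{1/2}|\widehat\psi(\eta)\widehat\psi(\eta h)|\le\|W(\cdot,h)\|_1.
\]
Integrating and substituting $g^{-1}h$ for $h$, we obtain
\[
\int_H|\widehat\psi(\xi_0h)|\,\|h\|\,|\det h|^{-1/2}\,dh<\infty.
\]
On $H_0$ use the coordinates $\xi=\xi_0h=(e^s,re^s,t)$. Here $Q$ is a multiple of $\xi_1^6$, so \eqref{eq:haar}, applied to $\pm H_0$, shows that $dh$ is a multiple of $\xi_1^{-3}d\xi$. Moreover $\|h\|\ge e^{\alpha s+r}$ and $\det h=e^{(2+\alpha)s+r}$, where $r=\xi_2/\xi_1$. By Fubini's theorem, for almost all $(\xi_1,\xi_3)$ with $\xi_1>0$, the function $f=\widehat\psi(\xi_1,\cdot,\xi_3)$ satisfies
\[
\int_\R|f(\tau)|e^{c\tau}\,d\tau<\infty,\qquad c=\frac1{2\xi_1}.
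\]
Since $\log|f(\tau)|\le|f(\tau)|e^{c\tau}-c\tau$, it follows that $\int_0^\infty\log|f(\tau)|\,(1+\tau^2)^{-1}d\tau=-\infty$.

By a theorem of Paley and Wiener \cite[Theorem XII]{PW}, if $f$ is the Fourier transform of a nonzero function in $L^2(\R)$ vanishing on a half-line, then $\log|f(\tau)|/(1+\tau^2)$ is integrable. Our $f$ is the Fourier transform of a compactly supported $L^2$ function, so $f=0$. Thus the real analytic function $\widehat\psi$ vanishes on a half-space, and $\psi=0$, a contradiction.
\end{proof}

\end{document}
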